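\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\init}{\leqslant_{init}}
\newcommand{\fin}{\leqslant_{fin}}
\newcommand{\conv}{\leqslant_{conv}}

\begin{document}

\title[Commutativity and absorption in $(LO,+)$]{Commutativity and Absorption in the Additive Arithmetic of Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Ervin and Paul on additively commuting linear orders. In place of their Euclidean algorithm we use one observation: the order types absorbed on the left by one fixed order and on the right by another form a linearly ordered monoid, and this monoid is commutative.

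We obtain:
\begin{itemize}
\item[i.] the affirmative solution of Tarski's generalized sum problem, and in particular that $nA+mB\cong kB+lA$ with $n,m,k,l\geq 1$ implies $A+B\cong B+A$;
\item[ii.] the characterization of the commuting pairs by their $\omega$-sums and $\omega^*$-sums;
\item[iii.] the classical theorems of Lindenbaum and Aronszajn, and the classification of the commutative semigroups of order types.
\end{itemize}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The class $LO$ of linear orders carries an associative operation, the ordered sum $A+B$, in which every point of $A$ precedes every point of $B$. The operation is neither commutative nor cancellative. Nonetheless it obeys strong arithmetic laws, many of them announced by Lindenbaum and Tarski in 1926 \cite{LT} and proved thirty years later in Tarski's \textit{Ordinal Algebras} \cite{Tarski}. Ervin and Paul \cite{EP} recently settled the questions about commuting pairs in $LO$ that this work left open. The purpose of this paper is to prove their theorems by a much shorter route.

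\subsection{Tarski's sum problem}

An \textit{$AB$-sum} is a finite sum each of whose terms is $A$ or $B$. Following \cite{EP}, two such sums are \textit{offset left} if one begins with $A$ and the other with $B$, and \textit{offset right} if one ends with $A$ and the other with $B$.

\begin{problem}\label{prob}
(Tarski; \cite[pg. 43]{Tarski}) Must $A$ and $B$ commute whenever an $AB$-sum of the form $A+\cdots+B$ is isomorphic to one of the form $B+\cdots+A$?
\end{problem}

The basic instance is $nA+mB\cong kB+lA$. Tarski handled the cases $n=l$ and $m=k$, and Chang, in an appendix to \cite{Tarski}, the case when $n\leq l$ and $m\leq k$. The general answer, which is yes, is \cite[Theorem 7.6]{EP}.

\subsection{Commuting pairs}

Tarski had conjectured that two orders commute only if one absorbs the other or both are finite multiples of a third. Lindenbaum refuted this, and Aronszajn \cite{Aronszajn} described all commuting pairs in terms of the real line. Ervin and Paul found two purely arithmetic descriptions \cite[Theorems 1.6 and 1.7]{EP}.

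The following statement collects these results and the solution of Problem \ref{prob}. Here $\omega A=A+A+\cdots$ and $\omega^*A=\cdots+A+A$, while $X\init Y$ (respectively $X\fin Y$) says that $X$ is isomorphic to an initial (respectively final) segment of $Y$.

\begin{theorem}\label{main}
For all linear orders $A$ and $B$, the following are equivalent:
\begin{itemize}
\item[i.] $A+B\cong B+A$;
\item[ii.] some two $AB$-sums that are offset left are isomorphic, and some two $AB$-sums that are offset right are isomorphic;
\item[iii.] there are orders $L$ and $R$ with $L+A\cong L+B\cong L$ and $A+R\cong B+R\cong R$;
\item[iv.] $\omega B\init\omega A$ and $\omega^*B\fin\omega^*A$, or the same holds with $A$ and $B$ exchanged;
\item[v.] $A+B\cong B+A\cong A$, or $A+B\cong B+A\cong B$, or both $\omega A\cong\omega B$ and $\omega^*A\cong\omega^*B$.
\end{itemize}
Moreover, the first half of (ii.) alone implies that $A+B\init B+A$ or $B+A\init A+B$, and the second half implies the same for $\fin$.
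\end{theorem}

Problem \ref{prob} is answered by (ii.)$\Rightarrow$(i.). In \cite{EP} this implication rests on a Euclidean algorithm for linear orders and a case analysis of its terminating and non-terminating runs. The passage from (i.) to (iv.) and (v.) uses, in addition, representations of the non-terminating runs over $\mathbb{R}$ by means of continued fractions.

Our proof goes through condition (iii.) and needs none of this. A single induction produces the orders $L$ and $R$ from (ii.). The types absorbed by $L$ and $R$ then form a linearly ordered monoid, and a single inequality shows that it is commutative. The implication (i.)$\Rightarrow$(iv.) is a rebracketing of an $\omega$-sum.

\subsection{Commutative semigroups of order types}

The same monoid gives the remaining main result of \cite{EP}. Given semigroups $S_x$ indexed by a linear order $X$, the \textit{replacement semigroup} $X(S_x)$ is their disjoint union. Two elements of the same $S_x$ are added in $S_x$, and the sum of two elements with different indices is the one with the larger index.

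\begin{theorem}\label{semigroups}
(\cite[Theorem 1.9]{EP}) A commutative semigroup is isomorphic to a semigroup of order types under $+$ if and only if it embeds in some $X(S_x)$ in which each $S_x$ either has one element or is the positive cone $H_{>0}$ of a subgroup $0\neq H\subsetneq\mathbb{R}$.
\end{theorem}

\subsection{Relation to earlier work}

The results above are due to Ervin and Paul; what is offered here is the proof. The implication (iii.)$\Rightarrow$(i.) is also a consequence of \cite[Corollary 7.2]{EP}. The lemmas of Section \ref{sec:basic} belong to the Lindenbaum--Tarski theory, and we prove them in full. The induction in Proposition \ref{absorber} adapts the familiar comparison of prefixes for two finite words satisfying a relation (cf. \cite[Chapter 1]{Lothaire}). The inequality in Proposition \ref{commutative} combines devices from the commutativity theorems of H\"older \cite{Holder} and Alimov \cite{Alimov} for ordered semigroups; see also \cite{Clifford}. Ervin and Paul had earlier announced an approach to the classical theorems through ordered groups \cite{EPtalk}. The construction in Section \ref{sec:semigroups} is a streamlined form of their colored Hahn product.

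We do not reprove the one-sided theory of division systems in \cite{EP}, or the criterion \cite[Theorem 7.1]{EP}, since our argument bypasses them. We also do not treat abstract ordinal algebras, for which an extension is announced in \cite{EP}.

\subsection{Organization of the paper}

Sections \ref{sec:notation} and \ref{sec:basic} fix notation and prove three elementary lemmas. Section \ref{sec:comm} proves Theorem \ref{main}, using no outside results. The last two sections are applications. Section \ref{sec:classes} derives the theorems of Lindenbaum and Aronszajn, and Section \ref{sec:semigroups} proves Theorem \ref{semigroups}. They rely on one quoted result, H\"older's embedding theorem.

\section*{AI use statement}
This paper, including its proofs, was written by an AI system.

\section{Notation and basic terminology}\label{sec:notation}

From now on capital letters stand for order types, so that we write $=$ in place of $\cong$. The empty type $0$ is allowed. Thus $X\init Y$ means that $Y=X+D$ for some $D$, and $X\fin Y$ that $Y=C+X$ for some $C$. We write $X\conv Y$ if $Y=C+X+D$ for some $C$ and $D$.

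We say that $X$ \textit{absorbs $A$ on the left} if $A+X=X$, and \textit{on the right} if $X+A=X$. Reversing all orders turns each statement below into its \textit{mirror}, which we use without separate proof.

Of two initial segments of a linear order, one contains the other. So any two types that are $\init$ a third are comparable under $\init$. For the same reason we have \textit{refinement}: if $A+B=C+D$, then for some $E$,
\[
(A=C+E \text{ and } D=E+B)\quad\text{or}\quad(C=A+E\text{ and }B=E+D).
\]

\section{Basic arithmetic in $(LO,+)$}\label{sec:basic}

This section contains the three facts about absorption on which everything else depends.

\begin{lemma}\label{lind}
(Lindenbaum; cf. \cite[3.1--3.3]{LT})
\begin{itemize}
\item[i.] $A+X=X$ if and only if $\omega A\init X$. If $X=A+X+B$, then $A+X=X=X+B$.
\item[ii.] If $X\init Y$ and $Y\fin X$, then $X=Y$.
\item[iii.] If $X,Y\init Z$ and $X\conv Y$, then $X\init Y$.
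\end{itemize}
\end{lemma}

\begin{proof}
For (i.): Since $A+\omega A=\omega A$, the relation $\omega A\init X$ implies $A+X=X$. Now suppose $X=A+X+B$. Let $f$ map an order of type $X$ isomorphically onto its middle summand, and let $I$ be its first summand. The intervals $I,f[I],f^2[I],\ldots$ are consecutive and form an initial segment of type $\omega A$. Hence $A+X=X$, and by the mirror argument $X+B=X$. The case $B=0$ completes the first assertion.

For (ii.): Write $Y=X+B$ and $X=A+Y$. Then $X=A+X+B$, so $X=X+B=Y$.

For (iii.): The types are comparable under $\init$, so we may assume $X=Y+B$. Write $Y=C+X+D$. Then $Y=C+Y+(B+D)$, so $Y=Y+B+D=X+D$.
\end{proof}

\begin{lemma}\label{root}
If $n\geq1$ and $\omega D\init nB$, then $D+B=B$. In particular, $(n+1)B\init nB$ implies $2B=B$.
\end{lemma}

\begin{proof}
Assume $D\neq0$. The last copy of $B$ in $nB$ that meets the initial segment $\omega D$ contains all but finitely many of its copies of $D$. So $\omega D\conv B$. Both types are initial in $nB$, so $\omega D\init B$ by Lemma \ref{lind}.(iii.), and $D+B=B$.

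If $(n+1)B\init nB$, then $B+nB=nB$ by Lemma \ref{lind}.(ii.). Hence $\omega B\init nB$, and we may take $D=B$.
\end{proof}

\begin{lemma}\label{limit}
(Tarski; \cite[1.44]{Tarski}) If $nB\init Z$ for every $n$, then $B+Z=Z$.
\end{lemma}

\begin{proof}
First note that
\begin{equation}\label{cancel}
2B+Y=2B+Y'\quad\text{implies}\quad B+Y=B+Y'.
\end{equation}
Indeed, by refinement and symmetry we may assume $2B=2B+E$ and $Y'=E+Y$. The mirrors of Lemmas \ref{lind}.(i.) and \ref{root} give $B+E=B$, so $B+Y'=B+Y$.

Now write $Z=nB+Y_n$ for each $n\geq2$, and put $Z'=B+Y_2$. Then $Z=B+Z'$, and \eqref{cancel} gives $Z'=(n-1)B+Y_n$ for every $n\geq 2$. So $Z'$ again satisfies the hypothesis. Repeating this, we cut successive copies of $B$ from the left of an order of type $Z$. Their union witnesses $\omega B\init Z$.
\end{proof}

\section{Commutativity laws for $(LO,+)$}\label{sec:comm}

In this section we prove Theorem \ref{main}. We first show that a relation between $A$ and $B$ produces an order absorbing both, and then that types absorbed in common on each side commute.

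\subsection{From relations to absorption}

\begin{proposition}\label{absorber}
If two $AB$-sums that are offset left have the same type, then one of $\omega A$ and $\omega B$ absorbs both $A$ and $B$ on the left.
\end{proposition}

\begin{proof}
Write the relation as $A+U=B+V$, where $U$ and $V$ are possibly empty $AB$-sums. By refinement and symmetry, we may assume $A=B+E$ and $V=E+U$. We show by induction on $n$ that
\[
nB\init W\quad\text{for every $AB$-sum $W$ with at least $n$ terms.}
\]
This is trivial for $n=0$. Suppose it holds for $n$. Then $nB$ is initial in both $U+nA$ and $V+nA=E+U+nA$, so $nB$ and $E+nB$ are both initial in $V+nA$. By Lemma \ref{lind}.(iii.), $nB\init E+nB$. Adding $B$ on the left gives
\[
(n+1)B\init A+nB.
\]
By the induction hypothesis, an $AB$-sum with at least $n+1$ terms has an initial segment of type $A+nB$ or $B+nB$. In either case it has one of type $(n+1)B$, which completes the induction.

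In particular $nB\init nA\init\omega A$ for all $n$. By Lemma \ref{limit}, $B+\omega A=\omega A$. Of course $A+\omega A=\omega A$ as well.
\end{proof}

\subsection{The monoid of absorbed types}

\begin{definition}
For types $L$ and $R$, let
\[
M(L,R)=\{U: L+U=L\text{ and }U+R=R\}.
\]
\end{definition}

This set contains $0$ and is closed under $+$.

\begin{lemma}\label{order}
Let $M=M(L,R)$.
\begin{itemize}
\item[i.] For all $U,V\in M$ there is $E\in M$ with $U=V+E$ or $V=U+E$.
\item[ii.] The relations $\init$ and $\fin$ agree on $M$. They define a linear order $\leq$ on $M$, with least element $0$, that is preserved by addition on either side.
\end{itemize}
\end{lemma}

\begin{proof}
For (i.): Apply refinement to $U+R=V+R$. By symmetry we may assume $U=V+E$ and $R=E+R$. Also $L+E=L+V+E=L+U=L$. So $E\in M$.

For (ii.): Members of $M$ are initial in $R$ and final in $L$, so both relations are total on $M$. If $U\init V$, then either $U\fin V$, or $V\fin U$ and so $U=V$ by Lemma \ref{lind}.(ii.). With the mirror statement, this shows that the relations agree. The same lemma then gives antisymmetry. Finally, addition on the left preserves $\init$ and addition on the right preserves $\fin$.
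\end{proof}

\begin{proposition}\label{commutative}
The monoid $M(L,R)$ is commutative.
\end{proposition}

\begin{proof}
Let $A,B\in M=M(L,R)$ and put $W=B+A$. By Lemma \ref{order}.(i.) and the symmetry between $A$ and $B$, we may assume $A+B=W+E$ with $E\in M$. If $kE\leq W$ for every $k$, then $W+E=W$ by the mirror of Lemma \ref{limit}, and we are done.

Otherwise $W\leq kE$ for some $k\geq1$. Put $n=2k$, so that $2W\leq nE$. By swapping adjacent terms of $n(W+E)$, we can move every $E$ to one end without increasing the sum: to the right end if $W+E\leq E+W$, and to the left end otherwise. The result is $nW+nE$ or $nE+nW$, and each of these is at least $(n+2)W$. Therefore
\[
(n+2)W\;\leq\; n(A+B)\;\leq\; B+n(A+B)+A\;=\;(n+1)W.
\]
By Lemma \ref{root}, $2W=W$. Hence
\[
W\;\leq\; A+B\;\leq\; B+(A+B)+A\;=\;2W\;=\;W,
\]
and $A+B=W=B+A$.
\end{proof}

\subsection{Proof of the main theorem}

As in \cite{EP}, write $B\lessapprox A$ if $\omega B\init\omega A$ and $\omega^*B\fin\omega^*A$. By Lemma \ref{lind}.(i.) and its mirror, this says exactly that $B\in M(\omega^*A,\omega A)$. Write $B\approx A$ if $\omega B=\omega A$ and $\omega^*B=\omega^*A$.

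\begin{lemma}\label{dich}
If $B\lessapprox A$, then $B\approx A$ or $A+B=B+A=A$.
\end{lemma}

\begin{proof}
Both types lie in $M(\omega^*A,\omega A)$, so they commute. Suppose $\omega B\neq\omega A$. Then $\omega B$ is a proper initial segment of $\omega A$, so $\omega B\init nA$ for some $n\geq 1$, and $B+A=A$ by Lemma \ref{root}. If $\omega^*B\neq\omega^*A$, the mirror argument gives $A+B=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i.)$\Rightarrow$(ii.) is trivial, (ii.)$\Rightarrow$(iii.) is Proposition \ref{absorber} together with its mirror, and (iii.)$\Rightarrow$(i.) is Proposition \ref{commutative}.

For (i.)$\Rightarrow$(iv.): Apply refinement to $A+B=B+A$. By symmetry we may assume $A=B+E=E+B$. Then
\[
B+\omega A=B+\omega(E+B)=\omega(B+E)=\omega A,
\]
and in the same way $\omega^*A+B=\omega^*A$. So $B\lessapprox A$.

The implication (iv.)$\Rightarrow$(v.) is Lemma \ref{dich}. The first two alternatives of (v.) contain (i.), and the third gives (iii.) with $L=\omega^*A$ and $R=\omega A$.

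For the last assertion, Proposition \ref{absorber} gives $R$ with $A+B+R=R=B+A+R$. So $A+B$ and $B+A$ are comparable under $\init$. The claim for $\fin$ is the mirror of this.
\end{proof}

\section{The theorems of Lindenbaum and Aronszajn}\label{sec:classes}

We now identify the $\approx$-classes as semigroups, recovering a result of \cite[Section 14]{EP}. We use H\"older's theorem (\cite{Holder}; see \cite[Section 3.1]{DNR}): an archimedean linearly ordered abelian group is isomorphic, as an ordered group, to a subgroup of $(\mathbb{R},+)$.

Fix a $\approx$-class $K$. The monoid $M=M(\omega^*A,\omega A)$ is the same for all $A\in K$, and it contains $K$. By Lemma \ref{dich},
\begin{equation}\label{small}
A+E=A\quad\text{for all $A\in K$ and $E\in M\setminus K$.}
\end{equation}

\begin{proposition}\label{classes}
Either $K=\{A\}$ with $2A=A$, or $K$ is closed under $+$ and is isomorphic, as an ordered semigroup, to $H_{>0}$ for a subgroup $H\neq0$ of $\mathbb{R}$.
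\end{proposition}

\begin{proof}
The class of $0$ is $\{0\}$, so assume $0\notin K$. For $A,B\in K$, the type $A$ is a proper initial segment of $\omega A=\omega B$. Thus $K$ is archimedean: $A\leq nB$ for some $n$.

Suppose first that $A+B=A$ for some $A,B\in K$. Then $2A\leq A+nB=A$ for large $n$, so $2A=A$. Given $C\in K$, we have $C\leq nA=A\leq nC$ for large $n$. Hence $(n+1)C\leq(n+1)A=A\leq nC$, and $2C=C$ by Lemma \ref{root}. So $C\leq A\leq C$, and $K=\{A\}$.

Now suppose that $A<A+B$ for all $A,B\in K$. Then $A+(A+B)\neq A$, so $A+B\in K$ by \eqref{small}. If $A<B$ in $K$, then $B=A+E$ with $E\in M$ by Lemma \ref{order}, and $E\in K$ by \eqref{small}. It follows that $C+A<C+A+E=C+B$ for all $C\in K$. So $K$ is a cancellative commutative semigroup in which $A<B$ if and only if $B\in A+K$. Its group of differences is therefore an archimedean linearly ordered group with positive cone $K$, and H\"older's theorem applies.
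\end{proof}

\begin{corollary}
(Lindenbaum; \cite[3.13, 3.14]{LT}) Suppose $nA=mB$ with $n,m\geq1$, and let $d=\gcd(n,m)$. Then $A=\frac{m}{d}C$ and $B=\frac{n}{d}C$ for some $C$.
\end{corollary}

\begin{proof}
We have $A\approx B$, since $\omega A=\omega(nA)=\omega(mB)=\omega B$ and likewise for $\omega^*$. In the first case of Proposition \ref{classes}, take $C=A$. In the second, $A$ and $B$ correspond to $a,b\in H$ with $na=mb$. Let $c=da/m=db/n$. Two coprime multiples of $c$ lie in $H$, so $c\in H$. Take the corresponding type $C$.
\end{proof}

In the second case of Proposition \ref{classes}, write $A_t$ for the type corresponding to $t\in H_{>0}$, and put $A_0=0$. If $H$ is cyclic, all members of $K$ are multiples of one type. Otherwise $H$ is dense. The next proposition describes that case, and together with Theorem \ref{main}.(v.) it gives Aronszajn's description of the commuting pairs \cite{Aronszajn}.

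\begin{proposition}\label{aron}
If $H$ is dense, there are types $P$, $Q$, and $J_x$ for real $x>0$, such that for all $x>0$ and $t\in H_{>0}$,
\[
J_{x+t}=J_x,\qquad J_t=Q+P,\qquad A_t=P+\sum_{0<y<t}J_y+Q.
\]
Consequently $H\neq\mathbb{R}$.
\end{proposition}

\begin{proof}
Indices of cuts range over $H_{\geq0}$, and $[c,c']$ is the interval between the cuts $c$ and $c'$. Fix an order of type $R=\omega A$, where $A\in K$. For each $t$ choose a cut $c_t$ with type $A_t$ to its left and type $R$ to its right. Since $A_t$ increases strictly with $t$,
\begin{equation}\label{squeeze}
\text{if $s<t<s'$, every cut with $A_t$ to its left lies strictly between $c_s$ and $c_{s'}$.}
\end{equation}
For $0<s<t$, the type $E$ of $[c_s,c_t]$ satisfies $A_s+E=A_t$ and $E+R=R$. So $E\in M$ as in Lemma \ref{order}.(i.), then $E\in K$ by \eqref{small}, and finally $E=A_{t-s}$.

Define the intervals $J_x=\bigcap_{s<x<t}[c_s,c_t]$ and $P_0=\bigcap_{t>0}[c_0,c_t]$. For $t\in H_{>0}$, the cut $c_t$ splits $J_t$ as $Q_t+P_t$. Sorting points $p$ by the value of $\sup\{s:c_s<p\}$, we find
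\[
[c_0,c_t]=P_0+\sum_{0<y<t}J_y+Q_t.
\]
For $h,t\in H_{>0}$, take an isomorphism from $[c_0,c_t]$ to $[c_h,c_{h+t}]$. It sends each $c_r$ with $r\leq t$ to a cut with $A_{h+r}$ to its left. By \eqref{squeeze} and the density of $H$, it maps $P_0$ onto $P_h$, each $J_x$ with $x<t$ onto $J_{x+h}$, and $Q_t$ onto $Q_{h+t}$. As $h$ and $t$ are arbitrary, all the $P_h$ have one type $P$, all the $Q_t$ have one type $Q$, and the stated identities follow.

If $H=\mathbb{R}$, then every $J_x$ has type $Q+P$. Since the real intervals $(0,1)$ and $(0,2)$ are isomorphic, this gives $A_1=A_2$, a contradiction.
\end{proof}

\section{Representing commutative semigroups in $(LO,+)$}\label{sec:semigroups}

In this section we prove the two directions of Theorem \ref{semigroups}.

\begin{proof}[Proof of the forward direction]
Let $S$ be a commutative semigroup of order types, and let $X$ be the set of $\approx$-classes that meet $S$. The relation $\lessapprox$ induces a transitive relation on $X$, which is total by Theorem \ref{main}.(iv.). If $B\lessapprox A$ and $B\not\approx A$, then $A+B=B+A=A$ by Lemma \ref{dich}. So the relation is also antisymmetric, and the union of the classes in $X$ is their replacement semigroup. This union contains $S$, and each class has the required form by Propositions \ref{classes} and \ref{aron}.
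\end{proof}

\begin{proof}[Proof of the backward direction]
It suffices to represent $X(S_x)$ itself. We do so first with colored orders, and then remove the colors.

If $S_x$ is the positive cone of $H_x$, define $\chi_x(r)=r+H_x$ for $r\in\mathbb{R}$. If $S_x$ has one element, call that element $1$, put $H_x=\mathbb{Q}$, and let $\chi_x$ be the indicator function of $\mathbb{Q}$. In both cases $H_x$ contains no interval of positive length.

Let $\Gamma$ be the group of finitely supported functions $X\to\mathbb{R}$, where a nonzero function is positive if its value at the largest point of its support is positive. Let $e_x$ be the indicator function of $\{x\}$. Give $\gamma\in\Gamma$ the color $(\chi_x(\gamma(x)))_{x\in X}$. For $s\in S_x$, let $I(x,s)$ be the colored interval $[0,se_x)$ of $\Gamma$.

\smallskip
\underline{Sums}: Translation by $se_x$ preserves order and color. So
\[
I(x,s)+I(x,t)\cong[0,(s+t)e_x).
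\]
If $S_x$ is a cone, the right side is $I(x,s+t)$. If $S_x=\{1\}$, it is isomorphic to $I(x,1)$, since doubling the coordinate at $x$ preserves order and color. If $y<x$, translates of $I(y,t)$ by multiples of $te_y$, starting from $0$ and from $se_x$, form an initial segment $\omega I(y,t)$ and a final segment $\omega^*I(y,t)$ of $I(x,s)$. So $I(x,s)$ absorbs $I(y,t)$ on both sides.

\smallskip
\underline{Distinctness}: If $y<x$, every point of $I(y,t)$ vanishes at $x$. But $I(x,s)$ contains a point $re_x$ with $r\notin H_x$, whose color therefore does not occur in $I(y,t)$.

Suppose next that $S_x$ is a cone and $I(x,s)\cong I(x,t)$. The map $\gamma\mapsto\gamma(x)$ is non-decreasing on $I(x,s)$, with image $[0,s)$ or $[0,s]$. Its fibers are the maximal intervals on which the $x$-entry of the color is constant. The same holds for $t$. So the isomorphism induces an increasing bijection $g$ between the two images, with $g(r)-r\in H_x$ for all $r$. Since $g$ is continuous and $H_x$ contains no interval, $g(r)-r$ is constant. As $g(0)=0$, we get $s=t$.

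\smallskip
\underline{Removing the colors}: Assign distinct nonzero ordinals to the colors, and replace each point by the ordinal of its color. This respects sums and isomorphisms. Each $I(x,s)$ is densely ordered, so two points of its replacement come from the same original point exactly when the interval between them is well-ordered. An isomorphism between two replacements thus induces a color-preserving isomorphism between the original intervals. Hence the types of the replacements form a semigroup isomorphic to $X(S_x)$.
\end{proof}

\end{document}
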